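\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Kosc}{K_{\mathrm{osc}}}

\title[The generalised ideal flow of flat curves]{On the generalised ideal flow of Reifenberg flat planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $m\ge1$ we consider the $m$-ideal flow, the $L^2(ds)$-gradient flow of
\[
E_m[\gamma]=\frac12\int_\gamma k_{s^m}^2\,ds
\]
on closed planar curves. We prove that it is globally well posed for all initial curves that are sufficiently flat at small scales, in the sense of Reifenberg. This class contains every $C^1$ immersion, of any turning number, and also curves of infinite length. Up to constants, it is exactly the class of initial values of solutions with a small scale-invariant curvature bound. For $m\ge2$, global existence without a smallness assumption is new even for smooth data.

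Among uniformly flat curves, $C^0$ closeness to a multiply-covered circle suffices for smooth exponential convergence. In particular, every $K$-quasicircle with $K$ close to one flows to a round circle. A solution that does not converge has length tending to infinity. These results strengthen the $W^{2,2}$ well-posedness, small-oscillation and bounded-length theorems of McCoy and Wheeler.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $m\ge1$ and put $r:=2m+4$. A smooth immersion $\gamma:\R/\Z\to\R^2$ with arclength $s$, length $L$, unit normal $N$ and curvature $k$ has \emph{$m$-ideal energy}
\[
E_m[\gamma]:=\frac12\int_\gamma k_{s^m}^2\,ds .
\]
The associated $L^2(ds)$-gradient flow is the \emph{$m$-ideal flow}, an equation of order $r$:
\begin{equation}\label{GIF}
\p_t\gamma=\K_mN,\qquad
\K_m=(-1)^{m+1}k_{s^{2m+2}}-\frac12k\,k_{s^m}^2+k\sum_{j=1}^m(-1)^{j+1}k_{s^{m-j}}k_{s^{m+j}} .
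\end{equation}

McCoy and Wheeler \cite{MW} showed that its closed equilibria are the \emph{$\omega$-circles}, that is, round circles of turning number $\omega\ne0$. They proved three theorems on the flow, all for nonzero turning number \cite[Theorems 1.5--1.7]{MW}. The flow is locally well posed in $W^{2,2}$. It converges to an $\omega$-circle if the curvature oscillation $\Kosc:=L\int(k-\bar k)^2\,ds$ is initially small, where $\bar k$ is the mean of $k$. It also converges if it is assumed to be immortal with bounded length.

We replace $W^{2,2}$ by a scale-invariant condition that involves no derivatives, and we show that immortality is automatic.

\subsection{On flat curves}
A \emph{closed curve} is a nonconstant continuous $1$-periodic map $\gamma:\R\to\R^2$. Its \emph{arcs} are its restrictions to compact intervals. A \emph{reparametrisation} is an increasing homeomorphism $\phi$ of $\R$ with $\phi(x+1)=\phi(x)+1$. We compare curves in the Fr\'echet distance
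\[
d_F(\gamma,\tilde\gamma):=\inf_\phi\|\tilde\gamma-\gamma\circ\phi\|_\infty .
\]
The following is a version of Reifenberg's condition \cite{R} that allows self-intersections.

\begin{defn}[Flat curves]\label{D:flat}
Let $\eps,R>0$. A closed curve $\gamma$ is \emph{$(\eps,R)$-flat} if every arc $\gamma([a,b])$ of diameter at most $R$ lies within distance $\eps|\gamma(b)-\gamma(a)|$ of its chord $[\gamma(a),\gamma(b)]$.
\end{defn}

A rectifiable arc satisfies this bound if its tangent directions lie in an angle of size $\eps\le1$. Hence, given $\eps$, every $C^1$ immersion is $(\eps,R)$-flat for some $R$, and $R$ is locally uniform in the $C^1$ topology. In particular this covers all $W^{2,2}$ immersions. Polygons with small exterior angles are also flat. So are certain curves of Hausdorff dimension greater than one; see Corollary~\ref{C:qc}.

\subsection{On $m$-ideal flows}
Smooth solutions are known to be immortal for the elastic flow ($m=0$), by Dziuk, Kuwert and Sch\"atzle \cite{DKS}. For $m=1$ this was proved, with an exponential bound on length, by Andrews, McCoy, Wheeler and Wheeler \cite{AMWW}. Mantegazza \cite{Ma} treats energies of higher order that contain the length as a summand. The energy $E_m$ gives no upper bound on length, and for $m\ge2$ the only global existence results we know of concern data near a circle. These are in \cite{MW} and, in quantitative form for $m=2$, in the work of Zhang and Ma \cite{ZM}.

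For rough data, Koch and Lamm \cite{KL} solve the Willmore and surface diffusion flows from entire graphs of small Lipschitz constant. Nonrectifiable data have been treated for second-order flows, by Lauer \cite{La} for curve shortening and by Hershkovits \cite{H} for mean curvature flow of Reifenberg flat sets. We are not aware of an earlier result of this kind for a curvature flow of higher order.

Set $p_1:=1$ and $p_m:=(2m+4)/9$ for $m\ge2$.

\begin{thm}[Global well-posedness for flat data]\label{T:main}
Fix $m\ge1$. There are positive constants $\eps_m,\delta_m,c_m,C_m$, with $C_m\eps_m\le\delta_m$, such that the following hold for every $(\eps,R)$-flat closed curve $\gamma_0$ with $\eps\le\eps_m$.
\begin{enumerate}
\item[(i)] There is a smooth solution $\gamma:\R/\Z\times(0,\infty)\to\R^2$ of \eqref{GIF} with
\begin{equation}\label{E:smoothing}
\|k(t)\|_\infty\le C_m\eps\,t^{-1/r},\qquad d_F(\gamma(t),\gamma_0)\le C_m\eps\,t^{1/r}\qquad(0<t\le c_mR^r).
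\end{equation}
Its length is $O(t^{p_m})$ as $t\to\infty$.
\item[(ii)] Let $\tilde\gamma$ be a smooth solution with $d_F(\tilde\gamma(t),\gamma_0)\to0$ as $t\downarrow0$ and $\|\tilde k(t)\|_\infty\le\delta_mt^{-1/r}$ for small $t$. Then $\tilde\gamma$ agrees with $\gamma$ up to reparametrisation.
\item[(iii)] If $(\eps_m,R)$-flat curves $\gamma_0^i$ converge to $\gamma_0$ in $d_F$, then for each $t>0$ their flows satisfy $\gamma^i(t)\to\gamma(t)$ in $C^\infty$, after reparametrisation.
\end{enumerate}
Conversely, let $\gamma$ be a smooth solution on $(0,t_*]$ with $\|k(t)\|_\infty\le\delta t^{-1/r}$, where $\delta\le\delta_m$. Then $\gamma(t)$ converges uniformly as $t\downarrow0$ to a $(C_m\delta,t_*^{1/r})$-flat closed curve.
\end{thm}

The converse shows that flatness is necessary for \eqref{E:smoothing}. By (ii), smooth data generate the classical solution. By (iii), the flow of a $W^{2,2}$ immersion is the limit of the flows of its smooth approximations. After normalisation it is therefore the canonical relaxed flow of \cite{MW}.

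Our second result enlarges the basin of attraction of the circles. Identify $\R^2$ with $\C$ and write $\gamma_\omega(x):=e^{2\pi i\omega x}$ for $\omega\ne0$.

\begin{thm}[$C^0$ basin of attraction]\label{T:basin}
Fix $m\ge1$, $\omega\in\Z\setminus\{0\}$ and $R>0$. There is $\eta=\eta(m,\omega,R)>0$ such that the flow of every $(\eps_m,R)$-flat closed curve $\gamma_0$ with
\[
d_F(\gamma_0,\gamma_\omega)<\eta
\]
converges exponentially in $C^\infty$ to an $\omega$-circle.
\end{thm}

This contains the convergence statement of \cite[Theorem 1.6]{MW}. Indeed $\int|k-\bar k|\,ds\le\Kosc^{1/2}$, so a curve with small $\Kosc$ is $C^1$-close to $\gamma_\omega$ after a similarity and a reparametrisation. The theorem also applies to many curves with $\Kosc=\infty$.

\begin{cor}[Quasicircles and convex curves]\label{C:qc}
For each $m\ge1$ there is $K_m>1$ such that the following curves are $(\eps_m,R)$-flat for some $R$, and their flows converge exponentially in $C^\infty$ to a round circle:
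\begin{enumerate}
\item[(a)] the image of a circle under a $K_m$-quasiconformal homeomorphism of $\C$;
\item[(b)] the boundary of a convex set lying between concentric discs whose radii have ratio $K_m$.
\end{enumerate}
\end{cor}

Some of the curves in (a) have Hausdorff dimension greater than one \cite{BP}.

Our last result removes the immortality hypothesis from \cite[Theorem 1.7]{MW} and weakens its hypothesis on the length. Either $\liminf_{t\to\infty}L(t)<\infty$ or $L(t)=o(t^{1/r})$ is enough for convergence.

\begin{thm}[Convergence or expansion]\label{T:dichotomy}
Let $\gamma$ be a flow given by Theorem~\ref{T:main}, and let $\omega\in\Z$ be its turning number for $t>0$. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] We have $\omega\neq0$, and $\gamma(t)$ converges exponentially in $C^\infty$ to an $\omega$-circle.
\item[(b)] We have $L(t)\to\infty$, and $\max_{[t/2,t]}L\ge c\,t^{1/r}$ for every $t>0$, where $c=c(m,\omega)>0$.
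\end{enumerate}
\end{thm}

The rate $t^{1/r}$ is that of a homothetic expander; see \cite{AW} for work on expanders when $m=0,1$. We do not determine the asymptotic shape in case (b).

\begin{rem}
The constant $\eta$ in Theorem~\ref{T:basin} must depend on $R$. Inserting $|\omega|$ small loops of the opposite orientation into $\gamma_\omega$ gives smooth curves of turning number zero that are arbitrarily close to $\gamma_\omega$. Their flows fall under case (b) of Theorem~\ref{T:dichotomy}.
\end{rem}

The outline of the local theory is that of Hershkovits \cite{H}: smooth the curve at each scale, prove a uniform curvature bound, and show that two solutions separate more slowly than the parabolic scale grows. His argument relies on the maximum principle, which is not available for \eqref{GIF}. We derive both estimates from one $L^2$ inequality for normal graphs. Immortality rests on a different estimate, for the functional $\int(\mu^2+k^2)^{1/2}\,ds$ with $\mu$ adapted to the time interval.

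\subsection{Organisation}
Section~\ref{S:prelim} lists the results we quote and proves derivative estimates that are independent of length. Section~\ref{S:sep} establishes the separation estimate. Section~\ref{S:local} constructs the flow from flat data. Section~\ref{S:length} controls the length and completes the proof of Theorem~\ref{T:main}. Section~\ref{S:basin} proves the remaining results.

\section{Geometric preliminaries and derivative estimates}\label{S:prelim}

We abbreviate $E=E_m$ and $\K=\K_m$. The unit tangent is $T$, the frame $(T,N)$ is positively oriented, and $T_s=kN$. Norms are taken with respect to $ds$. Unless stated otherwise, constants depend only on $m$ and on their indices.

A \emph{flow} is a smooth family of closed immersions solving \eqref{GIF}. If $\gamma$ is a flow, then so is its dilation $\lambda\gamma(\cdot,\lambda^{-r}t)$. Along a flow we have \cite[Section 2]{MW}
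\begin{equation}\label{E:evol}
\p_tT=\K_sN,\qquad \p_t\,ds=-k\K\,ds,\qquad \p_tk=\K_{ss}+k^2\K,\qquad E'=-\|\K\|_2^2 .
\end{equation}

\subsection{Quoted results}
We use the following three facts.

\smallskip
\noindent\emph{Smooth theory} (see \cite{DKS}, \cite{AMWW} and \cite[Theorems 5.2, 5.3]{MW}). A smooth immersion generates a unique maximal flow, which depends continuously on it in $C^\infty$. Suppose that every $k_{s^j}$ is bounded on a bounded time interval. Then $\log|\gamma_x|$ and all derivatives of $\gamma$ are bounded there, in terms of these bounds and of $\gamma$ at any one time. In particular the flow continues beyond that interval.

\smallskip
\noindent\emph{Gradient inequalities} \cite[Proposition 4.6, Theorem 1.4]{MW}. Every smooth closed immersion of turning number $\omega$ satisfies
\begin{align}
\|\K\|_2^2&\ge(2m+1)^2L^{-3}E^2,\label{E:weakGI}\\
\|\K\|_2^2&\ge c_{m,\omega}L^{-r}E\qquad\text{if }\omega\ne0,\text{ where }c_{m,\omega}>0.\label{E:GI}
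\end{align}

\noindent\emph{Interior Schauder estimates} \cite{So}. Let $v$ be a smooth solution of $v_t=\sum_{j\le r}b_j\p_y^jv+f$ on a rectangle, with $(-1)^{m+1}b_r\ge c>0$. Suppose that the $b_j$ are bounded in the parabolic H\"older space $C^l$, where $l>0$ is not an integer. Then, on any smaller rectangle with the same final time, the $C^{l+r}$ norm of $v$ is at most $C(\sup|v|+\|f\|_{C^l})$. Here $C$ also depends on $l$, $c$, the rectangles and the bounds for the $b_j$.

\subsection{Derivative estimates}
Our initial curves may have infinite length, so we need estimates in which $L$ does not appear.

\begin{lem}[Curvature controls its derivatives]\label{L:deriv}
Let $\gamma$ be a flow on $[t_0-\ell^r,t_0]$ with $|k|\le\delta/\ell$, where $\delta\le1$. Then $\|k_{s^j}(t_0)\|_\infty\le C_j\delta\ell^{-1-j}$ for every $j\ge0$.
\end{lem}

\begin{proof}
We first show that if a flow satisfies $|k_{s^j}|\le B$ for all $j\le2r$ on $[t_0-\frac12,t_0]$, then
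\begin{equation}\label{E:step1}
\|k_{s^j}(t_0)\|_\infty\le C_{j,B}\sup_{[t_0-\frac12,t_0]}\|k\|_\infty\qquad(j\ge0).
\end{equation}
By \eqref{GIF} and \eqref{E:evol}, the time derivatives of $\gamma$, $T$ and $\log|\gamma_x|$ are bounded. So, near any point of $\gamma(t_0)$, the flow is the graph of a function $u(y,t)$ over the tangent line, on a rectangle whose size depends only on $m$ and $B$, with $|u|,|u_y|\le1$. This function solves
\[
u_t=(1+u_y^2)^{1/2}\K=(-1)^{m+1}(1+u_y^2)^{-r/2}\p_y^ru+b(u_y,\dots,\p_y^{r-1}u),
\]
where $b$ is smooth. The derivatives $\p_y^ju$ with $j\le2r+2$ are bounded. By the equation, the leading coefficient and the last term are therefore Lipschitz in $(y,t)$. Repeated use of the Schauder estimates bounds all derivatives of $u$ on a smaller rectangle.

In these coordinates $k_t=\K_{ss}+k^2\K+u_y\K k_s$. Every term on the right is a multiple of some $k_{s^j}$. We may thus read this as a linear homogeneous parabolic equation for $k$, whose coefficients are bounded with all their derivatives. The Schauder estimates now give \eqref{E:step1}.

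To prove the lemma, scale so that $\ell=t_0=1$. We use a standard point selection. Put
\[
Q(t):=\max_{0\le j\le2r}\|k_{s^j}(t)\|_\infty^{1/(j+1)},
\]
and let $t^{1/r}Q(t)$ attain its maximum $M$ over $[0,1]$ at $t_*$. If $M\ge1$, dilate by the factor $Q(t_*)\ge M$. The new flow has $Q=1$ at time $M^r$, has $Q\le2$ on $[M^r/2,M^r]$, and has $|k|\le1/M$. Then \eqref{E:step1} gives $1\le C/M$. Hence $M\le C$ in all cases. The original flow therefore has $Q\le C$ on $[\frac12,1]$, and \eqref{E:step1} applies to it.
\end{proof}

For $\delta\le1$, call a flow on $(0,t_2]$ \emph{$\delta$-regular} if $|k|\le\delta t^{-1/r}$. For such a flow, Lemma~\ref{L:deriv} on $[t/2,t]$ gives
\begin{equation}\label{E:regular}
|k_{s^j}|\le C_j\delta\,t^{-(1+j)/r},\qquad|\K|\le C\delta\,t^{-1+1/r}.
\end{equation}
The speed is integrable in time. Hence $\gamma(t)$ has a uniform limit $\gamma(0)$ as $t\downarrow0$, and
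\begin{equation}\label{E:move}
\|\gamma(t)-\gamma(0)\|_\infty\le C\delta\,t^{1/r}.
\end{equation}

\section{A separation estimate}\label{S:sep}

By \eqref{E:move}, two $\delta$-regular flows with the same initial value are $O(t^{1/r})$ apart. We show that their distance grows at most like a much smaller power of $t$, which forces it to vanish.

\subsection{Normal graphs}

\begin{lem}[Graph representation]\label{L:graph}
There is $\beta_0>0$ such that the following holds for $\beta\le\beta_0$ and $\ell>0$. Let $\gamma,\tilde\gamma$ be smooth closed immersions and $\phi$ a reparametrisation, with
\[
|k|,|\tilde k|\le\beta/\ell,\qquad|\tilde\gamma-\gamma\circ\phi|\le\beta\ell .
\]
Then $\tilde\gamma=(\gamma+uN)\circ\psi$ for an increasing diffeomorphism $\psi$ of $\R/\Z$ and a smooth periodic function $u$ with $|u|\le\beta\ell$ and $|u_s|\le C\beta$. If $\gamma,\tilde\gamma,\ell$ depend smoothly on $t$ and $\phi$ is fixed, then $u$ and $\psi$ depend smoothly on $t$.
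\end{lem}

\begin{proof}
Scale so that $\ell=1$, and parametrise both curves by arclength on $\R$. Fix $x$. On the interval $|s-\phi(x)|\le1$, the function $s\mapsto\frac12|\tilde\gamma(x)-\gamma(s)|^2$ has second derivative at least $\frac12$. Its first derivative at $\phi(x)$ has size at most $\beta$. It therefore has a unique critical point $\psi(x)$ in this interval, which is a minimum, and $|\psi(x)-\phi(x)|\le2\beta$. By uniqueness and the Implicit Function Theorem, $\psi$ respects the periods and is smooth, also in $t$. This defines a smooth function $w$ with
\[
\tilde\gamma=\gamma\circ\psi+w\,N\circ\psi,\qquad|w|\le\beta .
\]

Choose $x'>x$ so that the larger of $\tilde l:=x'-x$ and $l:=\phi(x')-\phi(x)$ equals one. Comparing the two corresponding chords and using the curvature bounds, we find $|\tilde l\,\tilde T(x)-l\,T(\phi(x))|\le C\beta$. Hence $|\tilde T-T\circ\psi|\le C\beta$. On the other hand, differentiation gives
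\[
\tilde T=\psi'(1-w\,k\circ\psi)\,T\circ\psi+w'\,N\circ\psi .
\]
Thus $|\psi'-1|+|w'|\le C\beta$, and we take $u=w\circ\psi^{-1}$.
\end{proof}

\begin{lem}[The equation for the graph]\label{L:linear}
There is $\beta_m>0$ such that the following holds for $\beta\le\beta_m$ and $0<t_1\le t_2$. Let $\tilde\gamma$ be a $\beta$-regular flow on $(0,t_2]$. Let $\gamma$ be either another such flow or a stationary straight segment. Suppose that, for $t\in[t_1,t_2]$, the smooth normal graph $\gamma+uN$ parametrises $\tilde\gamma$ (respectively, an arc of $\tilde\gamma$), with $|u|\le\beta t^{1/r}$ and $|u_s|\le\beta$. Then:
\begin{enumerate}
\item[(a)] $|\p_s^ju|\le C_j\beta\,t^{(1-j)/r}$ for every $j\ge0$.
\item[(b)] $u_t=\mathcal Lu$ for a linear operator
\[
\mathcal L=(-1)^{m+1}\p_s^r+\sum_{j=0}^ra_j\p_s^j,\qquad|\p_s^ia_j|\le C_i\beta\,t^{-1+(j-i)/r}.
\]
\item[(c)] If $v$ is smooth and periodic (respectively, supported in the interior of the segment) and $v_t=\mathcal Lv+f$, then
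\[
\|v(t_2)\|_2\le\Big(\frac{t_2}{t_1}\Big)^{\frac1{4r}}\|v(t_1)\|_2+\int_{t_1}^{t_2}\Big(\frac{t_2}t\Big)^{\frac1{4r}}\|f(t)\|_2\,dt .
\]
\end{enumerate}
Here $s$ is arclength on $\gamma$.
\end{lem}

\begin{proof}
The graph has arclength element $g\,ds$, where $g=((1-ku)^2+u_s^2)^{1/2}$. Its unit normal is $\tilde N=g^{-1}((1-ku)N-u_sT)$, and its curvature satisfies
\begin{equation}\label{E:ktilde}
g^3\tilde k=(1-ku)\big(u_{ss}+k(1-ku)\big)+u_s(k_su+2ku_s).
\end{equation}
The bounds in (a) and (b) are invariant under dilation, so we check them at $t=1$.

Solving \eqref{E:ktilde} for $u_{ss}$ expresses it as a smooth function of $(u,u_s,k,k_s,\tilde k)$ that vanishes at the origin. We differentiate this expression repeatedly, using $\p_s=g\,\p_{\tilde s}$ on $\tilde k$ and \eqref{E:regular} for both flows. This proves (a) by induction.

By \eqref{E:evol}, $\p_t(\gamma+uN)=(\K+u_t)N-u\K_sT$. The component of this vector along $\tilde N$ equals $\tilde\K$, so
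\[
u_t=\frac{g\tilde\K-uu_s\K_s}{1-ku}-\K=:\Phi(\mathbf u,\mathbf k),
\]
where $\mathbf u=(u,\dots,\p_s^ru)$ and $\mathbf k=(k,\dots,k_{s^{r-1}})$. Here $\tilde\K$ is computed from \eqref{E:ktilde} and $\p_{\tilde s}=g^{-1}\p_s$. Thus $\Phi$ is a function depending only on $m$, and it is smooth near the origin. It satisfies $\Phi(0,\mathbf k)=0$, and its linearisation in $\mathbf u$ at the origin is $(-1)^{m+1}\p_s^ru$. Let $\Phi_j$ be its partial derivative in the variable $\p_s^ju$, and set
\[
a_j:=\int_0^1\big(\Phi_j(\lambda\mathbf u,\mathbf k)-\Phi_j(0,0)\big)\,d\lambda .
\]
Then $u_t=\mathcal Lu$. The bounds in (b) follow from (a) and \eqref{E:regular}.

For (c), put $n=m+2$, so that $r=2n$. By \eqref{E:evol},
\[
\frac d{dt}\|v\|_2^2=-2\|\p_s^nv\|_2^2+2\sum_{j=0}^r\int a_jv\,\p_s^jv\,ds-\int k\K v^2\,ds+2\int fv\,ds .
\]
In the terms with $j>n$ we integrate by parts $j-n$ times. At $t=1$, the two middle terms together are then at most
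\[
C\beta\sum_{i\le n}\|\p_s^iv\|_2^2\le C\beta\big(\|\p_s^nv\|_2^2+\|v\|_2^2\big).
\]
The last step follows from Parseval's identity, with a constant independent of length. Choose $\beta_m$ so that $C\beta_m\le1/(2r)$. After scaling back to a general time we obtain
\[
\frac d{dt}\|v\|_2^2\le\frac1{2rt}\|v\|_2^2+2\|f\|_2\|v\|_2 ,
\]
and (c) follows by integration.
\end{proof}

\subsection{Comparison of two flows}

\begin{prop}[Separation estimate]\label{P:sep}
For every sufficiently small choice of $\delta_m>0$ the following holds. Let $\gamma,\tilde\gamma$ be $\delta_m$-regular flows on $(0,t_2]$ with
\[
d_F(\gamma(0),\tilde\gamma(0))<h\le\delta_mt_2^{1/r}.
\]
Then $\tilde\gamma(t_2)$ is a reparametrisation of a normal graph $\gamma(t_2)+uN$, where $|ku|\le\frac12$ and
\[
|\p_s^ju|\le C_jt_2^{(1-j)/r}\quad(j\ge0),\qquad\|u\|_2^2\le \delta_m^{-1}h\,t_2^{1/r}L[\gamma(t_2)].
\]
\end{prop}

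\begin{proof}
Choose $\phi$ with $|\tilde\gamma(0)-\gamma(0)\circ\phi|\le h$, and put $t_1:=(h/\delta_m)^r$. By \eqref{E:move},
\[
|\tilde\gamma(t)-\gamma(t)\circ\phi|\le C\delta_mt^{1/r}\qquad(t_1\le t\le t_2).
\]
Lemma~\ref{L:graph} with $\ell=t^{1/r}$ provides a graph function $u$ on $[t_1,t_2]$. For small $\delta_m$, Lemma~\ref{L:linear} applies to $u$, and part (a) gives the pointwise bounds.

Let $L$ denote the length of $\gamma$. By \eqref{E:regular}, $|L'|\le C\delta_m^2L/t\le L/(2rt)$. Hence $L(t_1)\le(t_2/t_1)^{1/(2r)}L(t_2)$. Part (c) with $v=u$ now yields
\[
\|u(t_2)\|_2^2\le\Big(\frac{t_2}{t_1}\Big)^{\frac1{2r}}t_1^{2/r}L(t_1)\le t_1^{1/r}t_2^{1/r}L(t_2).\qedhere
\]
\end{proof}

\section{Local existence and rough initial data}\label{S:local}

The curvature estimate uses only the following consequence of flatness, which passes easily to smooth approximations. A closed curve $\gamma$ has the \emph{strip property} $S(\eps,R)$ if for every $x\in\R$ and $0<\ell\le R$ there are $a<x<b$ such that
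\[
|\gamma(a)-\gamma(x)|\ge\ell,\qquad|\gamma(b)-\gamma(x)|\ge\ell,
\]
and $\gamma([a,b])$ lies within distance $\eps\ell$ of a straight line. This property does not depend on the parametrisation.

\subsection{The a priori curvature estimate}

\begin{prop}[Smoothing estimate]\label{P:apriori}
There are $\Lambda\ge1$ and $\eps_*>0$, depending only on $m$, such that the following holds. If a smooth immersion $\gamma_0$ has the property $S(\eps,R)$ with $0<\eps\le\eps_*$, then its flow exists and is $\Lambda^2\eps$-regular on $(0,(R/(3\Lambda))^r]$.
\end{prop}

\begin{proof}
Put $\delta:=\Lambda^2\eps$. The constants $C$ below do not depend on $\Lambda$ or $\delta$. We fix $\Lambda$ at the end. We then choose $\eps_*$ so that $\delta$ is as small as the argument requires.

The function $t^{1/r}\|k(t)\|_\infty$ is continuous and vanishes at $t=0$. As long as it stays below $\delta$, Lemma~\ref{L:deriv} and the smooth theory allow us to continue the flow. Suppose that it first equals $\delta$ at a time $t_0\le(R/(3\Lambda))^r$. After a dilation, $t_0=1$ and $R\ge3\Lambda$. The flow is then $\delta$-regular on $(0,1]$, and $|k(x_0,1)|=\delta$ for some $x_0$.

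\smallskip
\noindent\emph{A long graph.}
Apply the strip property at $x_0$ with $\ell=3\Lambda$ to obtain an interval $[a,b]$ and a line. Choose coordinates $(y,z)$ in which the line is $\{z=0\}$ and $\gamma_0(x_0)$ has $y=0$. Put $t_1:=\Lambda^{-r}$, so that $3\Lambda\eps=3\delta t_1^{1/r}$. By \eqref{E:move}, on $[a,b]\times[t_1,1]$ we have
\[
|z|\le C\delta t^{1/r},\qquad|z_{ss}|\le|k|\le\delta t^{-1/r}.
\]
Also $|y(x_0,t)|<1$, while $|y(a,t)|$ and $|y(b,t)|$ exceed $2\Lambda$.

Every point of the arc lies in a subarc of length $t^{1/r}$, so the Mean Value Theorem gives $|z_s|\le C\delta$. Hence $y$ is strictly monotone along the arc, and we may take it to be increasing. The arc therefore contains a graph $z=u(y,t)$ over $[-2\Lambda,2\Lambda]$. Lemma~\ref{L:linear} applies to $u$ on $[t_1,1]$, with $\beta=C\delta$.

\smallskip
\noindent\emph{Improvement of the height bound.}
Let $\zeta(y)$ be a cutoff supported in $(-2\Lambda,2\Lambda)$ and equal to one on $[-\Lambda,\Lambda]$, with $|\zeta^{(i)}|\le C_i\Lambda^{-i}$. Then $v:=\zeta u$ solves $v_t=\mathcal Lv+f$, where $f=\zeta\mathcal Lu-\mathcal L(\zeta u)$. Each term of $f$ is a multiple of the coefficient of $\p_y^j$ in $\mathcal L$ times $\zeta^{(i)}\p_y^{j-i}u$, with $1\le i\le j\le r$. By Lemma~\ref{L:linear}(a) and (b), such a term is bounded by
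\[
Ct^{-1+j/r}\,\Lambda^{-i}\,\delta t^{(1-j+i)/r}\le C\delta\Lambda^{-1}t^{-1+2/r}.
\]
The support of $\zeta$ has length at most $4\Lambda$, and $|u(t_1)|\le C\delta\Lambda^{-1}$. Therefore
\[
\|f(t)\|_2\le C\delta\Lambda^{-1/2}t^{-1+2/r},\qquad\|v(t_1)\|_2\le C\delta\Lambda^{-1/2}.
\]
Since $t_1^{-1/(4r)}=\Lambda^{1/4}$, Lemma~\ref{L:linear}(c) gives $\|v(1)\|_2\le C\delta\Lambda^{-1/4}$.

We interpolate on $[-1,1]$ at $t=1$, using Lemma~\ref{L:linear}(a), and obtain
\[
\delta=|k(x_0,1)|\le\|u_{yy}\|_{L^\infty[-1,1]}\le C\|u\|_{L^2[-1,1]}^{2/7}\|u\|_{C^3[-1,1]}^{5/7}\le C\delta\Lambda^{-1/14}.
\]
This is a contradiction if $\Lambda$ is large in terms of $m$.
\end{proof}

\subsection{Smooth approximation}

\begin{lem}[Approximation at scale $h$]\label{L:approx}
Let $\gamma$ be $(\eps,R)$-flat, with $\eps$ below a small absolute constant, and let $0<h\le R/100$. Then there is a smooth closed immersion $\gamma^h$ with $d_F(\gamma^h,\gamma)\le3h$ that has the property $S(C\eps,R/5)$.
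\end{lem}

\begin{proof}
An arc of diameter $d\le R$ has a chord of length at least $d/(1+2\eps)$. A full period has a chord of length zero, so the diameter of $\gamma$ exceeds $R$.

Starting at $0$, cut off consecutive arcs of diameter $h$ until the rest of the period has diameter less than $h$, and join that remainder to the last arc. The process stops by uniform continuity. It gives a periodic partition $(x_i)$ of $\R$ into arcs with diameters in $[h,2h]$.

The polygon with vertices $P_i=\gamma(x_i)$ has sides of length between $h/2$ and $2h$. Each $P_i$ lies within $4\eps h$ of the segment $[P_{i-1},P_{i+1}]$, so the exterior angles are at most $C\eps$. Parametrise the polygon by arclength and convolve it with a nonnegative mollifier at scale $h$, supported in $(-h/4,h/4)$. The result is a smooth immersion $\gamma^h$ with $|k|\le C\eps/h$.

To compare the two curves, let $[x_i,x_{i+1}]$ correspond affinely to the $i$th side. Then $|\gamma^h-\gamma|\le3h$. Moreover, $\gamma^h([x_i,x_{i+1}])$ lies in the convex hull of $\gamma([x_{i-1},x_{i+2}])$.

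We now verify the strip property at a point $x$. If $\ell\le10h$, take the arc of $\gamma^h$ of length $4\ell$ centred at $x$. Its tangent turns by at most $C\eps$, so the tangent line at $x$ is a suitable line.

If $10h\le\ell\le R/5$, let $a<x<b$ be the parameters nearest to $x$ at which $|\gamma-\gamma(x)|=2\ell$. Then $\gamma^h(a)$ and $\gamma^h(b)$ are at distance at least $2\ell-6h\ge\ell$ from $\gamma^h(x)$. The set $\gamma^h([a,b])$ lies in the convex hull of an arc of $\gamma$ of diameter at most $4\ell+8h\le5\ell\le R$. By flatness, this convex hull lies within $5\eps\ell$ of a line.
\end{proof}

\subsection{Local well-posedness for flat curves}

\begin{prop}[Flatness and regularity]\label{P:local}
For sufficiently small $\eps$ and $\delta$, depending only on $m$, the following hold.
\begin{enumerate}
\item[(a)] If $\gamma_0$ is $(\eps,R)$-flat, then there is a $C\eps$-regular flow on $(0,cR^r]$ with $d_F(\gamma(t),\gamma_0)\le C\eps t^{1/r}$.
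\item[(b)] If $\gamma$ is $\delta$-regular on $(0,t_*]$, then $\gamma(0)$ is a $(C\delta,t_*^{1/r})$-flat closed curve.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\gamma^h(t)$ be the flows of the approximations to $\gamma_0$ from Lemma~\ref{L:approx}. By Proposition~\ref{P:apriori} they are $C\eps$-regular on $(0,t_2]$, where $t_2=cR^r$ does not depend on $h$. By \eqref{E:move},
\[
d_F(\gamma^h(t),\gamma_0)\le3h+C\eps t^{1/r}.
\]

Take $C\eps\le\delta_m$, and fix a small $h_0$ with $7h_0\le\delta_mt_2^{1/r}$. For $h\le h_0$, Proposition~\ref{P:sep} represents $\gamma^h(t_2)$ as a normal graph over $\gamma^{h_0}(t_2)$, with derivative bounds independent of $h$. Reparametrise each flow, independently of time, so that it equals this graph at $t_2$. By \eqref{E:regular} and the smooth theory, $\log|\gamma^h_x|$ and all derivatives of $\gamma^h$ are bounded on compact subsets of $(0,t_2]$, uniformly in $h$. A subsequence therefore converges, as $h\to0$, to a flow with the stated properties.

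(b) The curvature bound gives $\gamma(t_*)$ diameter at least $t_*^{1/r}$, so $\gamma(0)$ is nonconstant by \eqref{E:move}. Consider an arc of $\gamma(0)$ with diameter $\ell\in(0,t_*^{1/r}]$. The corresponding arc of $\gamma(\ell^r)$ is pointwise within $C\delta\ell$ of it, so it has diameter in $[\ell/2,2\ell]$. Its curvature is at most $\delta/\ell$. Its length is therefore at most $3\ell$, since a subarc of length $3\ell$ would have diameter greater than $2\ell$. Hence its tangent turns by at most $3\delta$.

It follows that this arc lies within $C\delta\ell$ of its chord, which has length at least $\ell/3$. By \eqref{E:move}, the original arc lies within $C\delta\ell$ of its own chord, which has length at least $\ell/4$.
\end{proof}

\begin{rem}
So far we have used only the leading term of $\K$ and the fact that $\K$ is a polynomial in the $k_{s^j}$ that is homogeneous under dilation. Propositions~\ref{P:sep} and~\ref{P:local} therefore hold, with $r=4$, for the free elastic flow and the curve diffusion flow as well.
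\end{rem}

\section{Length control and immortality}\label{S:length}

In this section the initial curve is smooth, and constants may also depend on its turning number $\omega$. Write $\I:=L^{2m+1}E$ for the scale-invariant energy. The Poincar\'e and Sobolev inequalities, applied to $k-\bar k$, give
\begin{equation}\label{E:kinf}
L\|k\|_\infty\le2\pi|\omega|+C\I^{1/2}.
\end{equation}
Since $E$ is nonincreasing, Lemma~\ref{L:deriv} shows that a flow continues for as long as its length stays in a compact subset of $(0,\infty)$.

\subsection{The small-energy regime}
The next result is essentially \cite[Theorem 6.4]{MW}, and goes back to \cite{AMWW} when $m=1$. We include a short proof.

\begin{prop}[Small energy]\label{P:small}
For each $\omega\in\Z$ there is $\iota=\iota(m,\omega)\in(0,1]$ such that a maximal flow with $\I<\iota$ at some time is immortal and converges exponentially in $C^\infty$ to an $\omega$-circle. If $\omega=0$, no curve satisfies $\I<\iota$.
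\end{prop}

\begin{proof}
The last assertion follows from \eqref{E:kinf} and Fenchel's inequality $\int|k|\,ds\ge2\pi$. Let $\omega\ne0$. A curve with $E=0$ is a stationary circle. While $0<\I\le1$, \eqref{E:evol} and \eqref{E:kinf} give
\[
|(\log L)'|\le L^{-1}\|k\|_2\|\K\|_2\le CL^{-3/2}\|\K\|_2 .
\]
Together with \eqref{E:GI}, this yields
\[
(\I^{1/2})'=-\frac{L^{m+1/2}\|\K\|_2^2}{2E^{1/2}}+\Big(m+\frac12\Big)\I^{1/2}(\log L)'\le\big(-c+C\I^{1/2}\big)L^{-3/2}\|\K\|_2 .
\]
For small $\iota$ the condition $\I<\iota$ is thus preserved, and $|(\log L)'|\le-C(\I^{1/2})'$. So $\log L$ is bounded. The flow is immortal, and all $k_{s^j}$ are uniformly bounded by Lemma~\ref{L:deriv}.

By \eqref{E:GI}, $E$ decays exponentially. By interpolation, so does $\|k_{s^j}\|_\infty$ for each $j\ge1$. Every term of $\K$ contains such a factor, so $\K$ and its arclength derivatives also decay exponentially. Integrating $\p_t\log|\gamma_x|=-k\K$ and $\p_t\gamma=\K N$, together with their $x$-derivatives, gives exponential convergence in $C^\infty$ to an immersion. The limit has constant curvature and turning number $\omega$.
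\end{proof}

\subsection{A polynomial length bound}
For large $L$, inserting \eqref{E:kinf} into $|L'|\le\|k\|_2\|\K\|_2$ gives only $|L'|\le CL^mE^{1/2}\|\K\|_2$. When $m\ge2$ this does not exclude blow-up in finite time. We therefore estimate the length and the total absolute curvature together.

\begin{lem}[Regularised total curvature]\label{L:A}
For a constant $\mu>0$ let $A:=\int_\gamma(\mu^2+k^2)^{1/2}\,ds$. Along any flow,
\begin{equation}\label{E:A}
|A'|\le C\|\K\|_2\Big(\mu^3A+\mu^{-2}\|k_{ss}\|_2^2+\mu^{-3}\|k_s\|_4^2\|k_{ss}\|_2\Big)^{1/2},
\end{equation}
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Write $G(k)=(\mu^2+k^2)^{1/2}$. Then $G'=k/G$, $G''=\mu^2/G^3$ and $G'''=-3\mu^2k/G^5$. By \eqref{E:evol} and integration by parts,
\[
A'=\int\big(k^2G'-kG+G''k_{ss}+G'''k_s^2\big)\K\,ds .
\]
We estimate the terms in the bracket in $L^2$. First, $|k^2G'-kG|=\mu^2|k|/G\le\mu^2$, and $\mu^4L\le\mu^3A$. Next, $0<G''\le\mu^{-1}$. Finally, $(G''')^2\le9\mu^{-3}G''$ and $|G'|\le1$, so
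\[
\int(G''')^2k_s^4\,ds\le9\mu^{-3}\int(G'(k))_s\,k_s^3\,ds=-27\mu^{-3}\int G'k_s^2k_{ss}\,ds\le27\mu^{-3}\|k_s\|_4^2\|k_{ss}\|_2 .
\]
The Cauchy--Schwarz inequality now gives \eqref{E:A}.
\end{proof}

\begin{prop}[Length bound]\label{P:length}
Let $\gamma$ be a flow on $[0,t_*]$ with $L(0)+E(0)\le B$ and with $\I\ge\iota$ throughout. Then
\[
C^{-1}\le L(t)\le C(1+t_*)^{p_m}\qquad(0\le t\le t_*),
\]
where $C=C(m,\omega,B)$.
\end{prop}

\begin{proof}
Constants in this proof may depend on $B$. The lower bound follows from $L^{2m+1}\ge\iota/E\ge\iota/B$. By \eqref{E:kinf} and \eqref{E:evol},
\begin{equation}\label{E:data}
\|k(0)\|_1\le C,\qquad\|k_{s^m}(t)\|_2\le C,\qquad\int_0^{t_*}\|\K\|_2^2\,dt\le C,\qquad\int_0^{t_*}\|\K\|_2\,dt\le Ct_*^{1/2}.
\end{equation}
Note also that $\mu L\le A$ and $\|k\|_1\le A$.

\smallskip
\noindent\emph{The case $m\ge2$.}
We use the Gagliardo--Nirenberg inequalities
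\[
\|k_{ss}\|_2\le C\|k\|_1^{\frac{2m-4}{2m+1}}\|k_{s^m}\|_2^{\frac5{2m+1}},\qquad
\|k_s\|_4^2\le C\|k\|_1^{\frac{4m-5}{2m+1}}\|k_{s^m}\|_2^{\frac7{2m+1}}.
\]
For $L=1$ these are the usual periodic inequalities applied to $k-\bar k$, since $\|k-\bar k\|_1\le2\|k\|_1$. They are invariant under dilation, so their constants do not depend on $L$.

Let $\sigma:=C_1(1+t_*)^{1/18}$, with $C_1\ge1$ to be chosen, and take $\mu:=\sigma^{2m-5}$. At any time at which $A\le\sigma^{6m+3}$, we have
\[
\|k_{ss}\|_2\le C\sigma^{6m-12},\qquad\|k_s\|_4^2\le C\sigma^{12m-15}.
\]
The three terms in the bracket of \eqref{E:A} are then at most $\sigma^{12m-12}$, $C\sigma^{8m-14}$ and $C\sigma^{12m-12}$, respectively. Hence
\[
|A'|\le C\sigma^{6m-6}\|\K\|_2 .
\]
Moreover $A(0)\le\mu L(0)+\|k(0)\|_1\le C\sigma^{6m-6}$. By \eqref{E:data}, on any initial interval where $A\le\sigma^{6m+3}$ we in fact have
\[
A\le C\sigma^{6m-6}(1+t_*)^{1/2}=CC_1^{-9}\sigma^{6m+3},
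\]
with $C$ independent of $C_1$. Choose $C_1$ so that $CC_1^{-9}\le\frac12$. By continuity, $A\le\sigma^{6m+3}$ on all of $[0,t_*]$. Therefore
\[
L\le A/\mu\le\sigma^{4m+8}=C(1+t_*)^{(2m+4)/9}.
\]

\noindent\emph{The case $m=1$.}
Take $\mu=1$, and note that $A\ge2\pi$. The lower bound on $L$ gives $|\bar k|\le C$. Also $\|k-\bar k\|_\infty\le C\|k\|_1^{1/3}\|k_s\|_2^{2/3}$. Hence $\|k\|_\infty\le CA^{1/3}$ and $\|k\|_2\le CA^{2/3}$. Integration by parts in $\int k\K\,ds$ gives
\[
\|k_{ss}\|_2^2=\int k\K\,ds+\frac72\int k^2k_s^2\,ds\le CA^{2/3}(1+\|\K\|_2).
\]
Furthermore $\|k_s\|_4^2\le\|k_s\|_2\|k_s\|_\infty\le C\|k_{ss}\|_2^{1/2}$. So the bracket in \eqref{E:A} is at most $CA(1+\|\K\|_2)$, and
\[
(A^{1/2})'\le C\big(\|\K\|_2+\|\K\|_2^2\big).
\]
By \eqref{E:data}, $L\le A\le C(1+t_*)$.
\end{proof}

\begin{thm}[Immortality]\label{T:immortal}
For every $m\ge1$, the flow of every smooth closed immersion exists for all $t\ge0$, and its length is $O(t^{p_m})$ as $t\to\infty$.
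\end{thm}

\begin{proof}
If $\I<\iota$ at some time, apply Proposition~\ref{P:small}. Otherwise Proposition~\ref{P:length} keeps $L$ in a compact subset of $(0,\infty)$ on every bounded time interval, so the flow continues. The same proposition gives the growth bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose $\delta_m$ small enough for Propositions~\ref{P:sep} and~\ref{P:local}(b). Take $c_m$ and $C_m$ from Proposition~\ref{P:local}. Finally choose $\eps_m\le\min\{1,\delta_m/C_m\}$ small enough for Proposition~\ref{P:local}(a).

Part (i) follows from Proposition~\ref{P:local}(a) and Theorem~\ref{T:immortal}. The converse is Proposition~\ref{P:local}(b).

In (ii), both flows are $\delta_m$-regular on $(0,t_2]$ for all small $t_2$, and $d_F(\gamma(0),\tilde\gamma(0))=0$. Let $h\to0$ in Proposition~\ref{P:sep} and interpolate. We find reparametrisations of $\tilde\gamma(t_2)$ that converge smoothly to $\gamma(t_2)$. The constant-speed parametrisations of a given curve differ only by shifts, which form a compact set. So $\tilde\gamma(t_2)$ is a reparametrisation of $\gamma(t_2)$. Uniqueness for smooth data extends this to later times.

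In (iii), all the flows are $\delta_m$-regular on $(0,c_mR^r]$. Proposition~\ref{P:sep} and interpolation prove the claim for $t$ in this interval. Continuous dependence for smooth data proves it for later times.
\end{proof}

\section{The basin of attraction and long-time behaviour}\label{S:basin}

\subsection{Stability of circles among flat curves}

\begin{proof}[Proof of Theorem~\ref{T:basin}]
Decreasing $R$ enlarges the class of $(\eps_m,R)$-flat curves, so we may assume that $\gamma_\omega$ belongs to it. If no $\eta$ works, there are $(\eps_m,R)$-flat curves $\gamma_0^i\to\gamma_\omega$ for which the conclusion fails. The flow of $\gamma_\omega$ is stationary. By Theorem~\ref{T:main}(iii), $\gamma^i(1)\to\gamma_\omega$ smoothly after reparametrisation. For large $i$, the curve $\gamma^i(1)$ therefore has turning number $\omega$ and satisfies $\I<\iota$. Proposition~\ref{P:small} gives a contradiction.
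\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:qc}]
Fix $R:=\eps_m/10$ and $0<\beta<\min\{R^2,\eta(m,1,R)\}$. By Theorem~\ref{T:basin}, it suffices to show that, after a similarity, each curve is $(\eps_m,R)$-flat and lies within $\beta$ of the unit circle $\gamma_1$.

(a) The $K$-quasiconformal homeomorphisms of $\C$ fixing $0$ and $1$ form a compact family, and for $K=1$ this family contains only the identity \cite[Chapter II]{LV}. Hence, if $K_m$ is close enough to one, every $K_m$-quasiconformal homeomorphism $g$ fixing $0$ and $1$ satisfies
\begin{equation}\label{E:qc}
|g(w)-w|\le\beta\qquad(|w|\le2).
\end{equation}
After a similarity the curve is $f\circ\gamma_1$, where $f$ is such a map. In particular it is within $\beta$ of $\gamma_1$.

An arc of $f\circ\gamma_1$ of diameter at most $R$ is the image of a circular arc of diameter at most $3R$. Let $z_0,z_1$ be the endpoints of the circular arc. Its points have the form $z_0+w(z_1-z_0)$ with $\operatorname{dist}(w,[0,1])\le R$. Apply \eqref{E:qc} to
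\[
g(w)=\frac{f(z_0+w(z_1-z_0))-f(z_0)}{f(z_1)-f(z_0)} .
\]
This shows that the image arc lies within $(R+\beta)|f(z_1)-f(z_0)|$ of its chord, and $R+\beta\le\eps_m$.

(b) Assume also that $K_m\le1+\beta$, and normalise the inner disc to be the unit disc. Parametrised by the polar angle, the curve is within $\beta$ of $\gamma_1$. A supporting line at a boundary point $z$ does not meet the open unit disc. Its outer normal therefore makes an angle of at most $\arccos(1/(1+\beta))\le2R$ with $z$. On an arc of diameter at most $R$, the polar angle varies by at most $2R$. The tangent directions of the arc thus lie in an angle of size $6R\le\eps_m$, which gives flatness.
\end{proof}

\subsection{Convergence or expansion}

\begin{proof}[Proof of Theorem~\ref{T:dichotomy}]
The two alternatives exclude each other. If $\I<\iota$ at some positive time, then (a) holds by Proposition~\ref{P:small}. Suppose instead that $\I\ge\iota$ for all $t>0$. Then $E>0$, and \eqref{E:weakGI} gives $(1/E)'\ge L^{-3}$. With $L_*:=\max_{[t/2,t]}L$ we obtain
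\[
L_*^{2m+1}\ge\frac\iota{E(t)}\ge\iota\int_{t/2}^tL^{-3}\,dt'\ge\frac{\iota t}2L_*^{-3}.
\]
Thus $L_*\ge(\iota t/2)^{1/r}$.

It remains to show that $L(t)\to\infty$. Suppose that $L(t_j)$ is bounded along a sequence $t_j\to\infty$ with $t_j\ge1$. Since $E(t_j)\le E(1)$, Proposition~\ref{P:length} bounds $L$ on $[t_j,t_j+1]$ uniformly in $j$. Hence $\int_1^\infty L^{-3}\,dt=\infty$, and so $E(t)\to0$. But then $\I(t_j)\to0$, which contradicts $\I\ge\iota$.
\end{proof}

\end{document}
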